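\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,booktabs,cite}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\Lum}{\mathcal{L}}

\title{\textbf{Constraining top quark effective theory\\
to all orders in the operator expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the fourteen dimension-six operators that couple top quarks to light
quarks, while marginalising over operators of every dimension with no truncation
and no prior. We assume that new states lie above a scale $M$ and are exchanged
in the $s$-channel, as happens when they carry no light-quark flavour.
Analyticity and unitarity then turn measurements \emph{above} $M$ into
constraints on the Wilson coefficients, and we determine exactly the region that
these constraints allow. For $M=1.5\tev$ we find
$|C|/\Lambda^2<2.8$--$4.4\tev^{-2}$ for colour octets, using published CMS data,
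and $|C|/\Lambda^2<0.73$--$1.1\tev^{-2}$ for colour singlets, from analyticity
and unitarity alone. Thirteen of the fourteen intervals are narrower than those
of a recent linear global fit, by factors of 1.6 to 14. Fits that keep squared
dimension-six terms but omit dimension eight remain numerically tighter at this
value of $M$.
\end{abstract}

\section{Introduction}

The Large Hadron Collider (LHC) has so far found no elementary particle beyond
those of the Standard Model (SM). Its measurements are therefore commonly
summarised as limits on the Wilson coefficients of an effective field theory
(EFT). Top pair production is well suited to this, since it is measured far into
the TeV range, where contact interactions have their largest effect. The same
feature makes the limits hard to interpret: the most sensitive events are those
for which the operator expansion is least reliable.

The \textsc{TopFitter} collaboration~\cite{topfitter} performed a global
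dimension-six fit to Tevatron and LHC top quark data. Its marginalised intervals
for the four-quark operators in pair production extend to between 2 and
$9\tev^{-2}$. The authors noted that the corresponding mediator masses fall
within the energy range of the data, which calls the expansion into question.

Later fits use more data and more operators, and are of two kinds. Linear fits
stop at order $\Lambda^{-2}$. They have nearly blind directions, and their
marginalised four-quark intervals still typically extend to between 5 and
$20\tev^{-2}$~\cite{cornet}. Quadratic fits~\cite{smefit2,smefit3} add squared
dimension-six terms and are much tighter, but omit dimension-eight terms of the
same order in $\Lambda$. Both kinds assume that the omitted terms are small in
the bins that are used~\cite{validity}.

One remedy is to remove events above a cutoff~\cite{contino}, as was done for
top pairs in Ref.~\cite{farina}. A more complete one is that of Chang, Luty, Ma,
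Montagno and Wulzer~\cite{chang}, who treat higher orders as nuisance parameters
with order-one priors. In both, data above the scale $M$ of new physics have by
construction no constraining power. Tree-level unitarity supplies further
marginalised bounds~\cite{bresciani}, again for a truncated amplitude.

In this paper we remove the truncation altogether for the four-quark operators,
for a class of new physics that includes arbitrary towers of $s$-channel
resonances. A Wilson coefficient is the derivative of an analytic function at
$s=0$, and the cross-section above $M$ limits the modulus of that function on
its cut. Data in the region where the expansion diverges thus bound its first
term.

The tools we use, conformal maps and outer functions, come from the theory of
hadronic form factors~\cite{okubo,bgl,cln}. The closest analogue is the use of
timelike data to bound the slope of the pion form
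factor~\cite{caprini,anant}. Analyticity and full unitarity have also been used,
without collider data, to bound dimension-six couplings of scalars~\cite{miro}.
What is new here, to our knowledge, is the all-orders collider limit on Wilson
coefficients, the exact solution for binned data with many coupled amplitudes,
and the resulting top quark bounds.

Section~\ref{sec:ops} introduces the operators and our assumptions.
Section~\ref{sec:method} describes the inputs, derives the bound and proves its
optimality. We give numerical limits in Section~\ref{sec:results}, apply them to
heavy vectors in Section~\ref{sec:uv}, and conclude in Section~\ref{sec:conc}.

\section{Higher-dimensional operators}
\label{sec:ops}

We follow the conventions of Ref.~\cite{topwg}, with a
$U(2)_q\times U(2)_u\times U(2)_d$ flavour symmetry. Third-generation fields are
$Q$ and $t$, while $q,u,d$ are summed over the first two generations. With
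$T_1=1$ and $T_8=T^A$, the operators for $r=1,8$ are
\begin{equation}
\begin{split}
O^r_{tx}&=(\bar t\gamma_\mu T_rt)(\bar x\gamma^\mu T_rx),\qquad x=q,u,d,\\
O^r_{Qx}&=(\bar Q\gamma_\mu T_rQ)(\bar x\gamma^\mu T_rx),\qquad x=u,d,\\
O^{1,r}_{Qq}&=(\bar Q\gamma_\mu T_rQ)(\bar q\gamma^\mu T_rq),\qquad
O^{3,r}_{Qq}=(\bar Q\gamma_\mu T_r\tau^IQ)(\bar q\gamma^\mu T_r\tau^Iq).
\end{split}
\end{equation}
From now on we absorb $1/\Lambda^2$ into the coefficients $C$.

Consider $q\bar q\to t\bar t$ at partonic energy $\sqrt s$, with
$\beta^2=1-4m_t^2/s$. Let $a$ label the flavour and helicity of the light quark.
The $J=1$ part of the full amplitude is the light-quark current, divided by $s$
and contracted with a top vertex
\begin{equation}
\gamma^\mu(V^r_a+A^r_a\gamma_5)+(p_t-p_{\bar t})^\mu(S^r_a+iP^r_a\gamma_5),
\end{equation}
whose form factors are functions of $s$. The last two produce only pairs of
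equal helicity. For opposite helicities, with $\lambda=\pm1$ the sign of the top
helicity, the $J=1$ amplitude is, up to a phase,
\begin{equation}
\mathcal M=\sum_r (T_r\otimes T_r)\,(V^r_a+\lambda\beta A^r_a)\,(1\pm\cos\theta).
\label{eq:amp}
\end{equation}
The upper sign applies when the quark and top helicities agree. We define
\begin{equation}
G^r_{a,R}=V^r_a+A^r_a,\qquad G^r_{a,L}=V^r_a-A^r_a,\qquad
G(s)=g+c\,s+\ldots
\end{equation}
The constant $g$ comes from gauge boson exchange, and equals $g_s^2$ for the SM
octets. The slopes are the Wilson coefficients:
\begin{equation}
\begin{aligned}
c_{u_L,R}=c_{d_L,R}&=C_{tq},& c_{u_R,R}&=C_{tu},& c_{d_R,R}&=C_{td},\\
c_{u_L,L},\ c_{d_L,L}&=C^{1,r}_{Qq}\pm C^{3,r}_{Qq},&
c_{u_R,L}&=C_{Qu},& c_{d_R,L}&=C_{Qd}.
\end{aligned}
\label{eq:slopes}
\end{equation}
Operators of higher dimension supply the rest of the series, which we leave
free. We make two assumptions.

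\begin{description}
\item[Accuracy:] We work at leading order in the SM gauge couplings. We neglect
light-quark masses, and corrections of relative order $v^2/M^2$ to $G$ that do
not grow with energy. In particular we set $m_Z=0$, and $SU(2)_L$ gives
$G_{u_L,R}=G_{d_L,R}$.
\item[Mass gap:] Each $G$ is analytic and bounded in the plane cut along
$[M^2,\infty)$, and real on the real axis below $M^2$, with $M>2m_t$.
\end{description}

The second assumption describes a heavy sector, weakly or strongly coupled, to
which the light-quark line attaches once through a flavour-neutral current. It
excludes mediators that turn a light quark into a top, since these produce a
left-hand cut. Boundedness follows from polynomial growth and
eq.~\eqref{eq:unit} below, by the Phragm\'en--Lindel\"of principle. Loops of
light particles extend the cut below $M^2$, and we bound their effect in
Section~\ref{sec:loops}.

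Two inequalities follow from eq.~\eqref{eq:amp}. On normalised colour states,
$T_r\otimes T_r$ has eigenvalue $k_1=3$ or $k_8=\frac12$. Its square summed over
colours is thus $N_1=9$ or $N_8=2$. Different colours, helicities and partial
waves do not interfere in the angle-integrated rate. Averaging over the 36
initial states, and using $\frac12\int(1\pm\cos\theta)^2d\cos\theta=\frac43$,
we have for each flavour
\begin{equation}
\hat\sigma\ \ge\ \sum_{r,a,\lambda}\frac{N_r\beta}{432\pi s}
|V^r_a+\lambda\beta A^r_a|^2
\ \ge\ \sum_{r,a}\frac{N_r\beta^3}{432\pi s}
\left(|G^r_{a,L}|^2+|G^r_{a,R}|^2\right).
\label{eq:xsec}
\end{equation}
The second step uses $|V|^2+\beta^2|A|^2\ge\beta^2(|V|^2+|A|^2)$. As a check,
$G^8=g_s^2$ and $\beta=1$ give the QCD result $8\pi\alpha_s^2/27s$.

Next, the $J=1$ element of the $S$-matrix has modulus
\begin{equation}
\frac{\sqrt\beta}{16\pi}\left|\int d\cos\theta\,\frac{1\pm\cos\theta}{2}\,
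\mathcal M\right|=\frac{\sqrt\beta\,|V^r_a+\lambda\beta A^r_a|}{U_r},
\qquad U_r=\frac{12\pi}{k_r}.
\end{equation}
A row of a unitary matrix has unit norm. Hence the vector $V+\lambda\beta A$,
with components labelled by $a$, has norm at most $U_r/\sqrt\beta$. Now
\[
V\pm A=\tfrac12(1+\beta^{-1})(V\pm\beta A)+\tfrac12(1-\beta^{-1})(V\mp\beta A),
\]
and the triangle inequality gives, for each $r$ and each $\chi=L,R$,
\begin{equation}
\eta\sum_a|G^r_{a,\chi}|^2\le1,\qquad
\eta=\beta^3/U_r^2,\qquad U_1=4\pi,\quad U_8=24\pi .
\label{eq:unit}
\end{equation}

Some input beyond the data is unavoidable. At a collider of energy $E_c$, add
$\Delta c\,s\,(1-s/E_c^2)^p$ to $G$. This shifts the slope by an arbitrary
$\Delta c$, yet tends uniformly to zero on $[4m_t^2,E_c^2]$ as $p\to\infty$.
Top pair data alone therefore give no bound once all higher operators are freed.
Unitarity is what excludes this example.

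\section{Methodology}
\label{sec:method}

\subsection{Experimental inputs}

We use the CMS parton-level distribution of the pair mass $m=\sqrt s$ at
13~TeV~\cite{cms}, which is unfolded to the full phase space. We divide by the
lepton+jets branching fraction of 0.29~\cite{farina}. The bins are listed in
Table~\ref{tab:data}. We need only upper limits $B_i$ on their cross-sections.
Nothing is subtracted for gluon fusion, so that channel may contain arbitrary
new physics, and no SM prediction for it is required.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
& & & \multicolumn{2}{c}{$B_i$ (pb)}\\
$m$ (TeV)& $d\sigma/dm$ (fb/GeV)& $\sigma_i$ (pb)& $M=1\tev$& $M=1.5\tev$\\
\midrule
1.0--1.2& $16.3\pm0.6\pm1.3$& $11.24\pm0.99$& 13.4& --\\
1.2--1.5& $4.85\pm0.27\pm0.56$& $5.02\pm0.64$& 6.4& --\\
1.5--2.5& $0.62\pm0.05\pm0.12$& $2.14\pm0.45$& 3.1& 2.9\\
\bottomrule
\end{tabular}
\caption{The measurements of Ref.~\cite{cms}, the corresponding $t\bar t$
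cross-sections, and simultaneous 95\% upper limits.}
\label{tab:data}
\end{table}

We also need the luminosities $\Lum_a$, defined by
$\sigma=\int ds\,\Lum\,\hat\sigma$ for each flavour. Their sum over flavours,
$\Lum$, can be read from the cross-sections of a heavy vector
triplet~\cite{hvt}. In its benchmark model A the couplings to fermions and to
the Higgs doublet are $g_f^2\simeq g_H^2\simeq0.31$, so that
\begin{equation}
\sigma(pp\to Z'\to WW+ZH)=\frac{\pi g_f^2}{24}\,
\frac{g_H^2}{24g_f^2+g_H^2}\,\Lum\simeq1.62\times10^{-3}\,\Lum .
\end{equation}
At $m=1,\,1.5,\,2,\,2.5\tev$ the predictions tabulated in Ref.~\cite{cmshvt} are
$478,\,78.4,\,18.5,\,5.19$~fb. With $m_t=172.5$~GeV they give
\begin{equation}
\beta^3\Lum=244,\quad44.6,\quad10.9,\quad3.11\ \mathrm{pb}.
\label{eq:lumi}
\end{equation}
Interpolating the same table to 750~GeV gives $\Lum\simeq970$~pb. The
independent luminosities of Ref.~\cite{franceschini} give 950~pb at that mass.

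\subsection{Treatment of uncertainties}

\begin{description}
\item[Measurements:] We combine statistical and systematic errors in quadrature
and treat them as Gaussian. For one bin, $B_i$ lies $1.645$ standard deviations
above the central value, and for three bins $2.13$. By the union bound, all
limits for a given $M$ then hold together with at least 95\% confidence,
whatever the correlations.
\item[Luminosities:] Only lower limits are needed. For $M\le m\le2.5\tev$ we
adopt
\begin{equation}
\beta^3\Lum\ge\Lum_0\,(M/m)^5,\qquad
\Lum_u+\Lum_c\ge\tfrac12\Lum,\qquad \Lum_d+\Lum_s\ge\tfrac14\Lum,
\label{eq:floor}
\end{equation}
with $\Lum_0=195$~pb for $M=1\tev$ and $32$~pb for $M=1.5\tev$. This is at least
20\% below eq.~\eqref{eq:lumi}, as an allowance for parton densities and higher
orders. The two flavour fractions are 0.60 and 0.39 at
750~GeV~\cite{franceschini}. Equation~\eqref{eq:floor} is an input assumption,
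and our octet limits are conditional on it. We give their dependence on it
below.
\end{description}

\subsection{Limit-setting procedure}

The map $s=4M^2z/(1+z)^2$ takes the unit disc onto the cut plane. The two lips
of the cut are $z=e^{\pm2i\psi}$, where $m=M/\cos\psi$ and $0\le\psi<\pi/2$. The
average of a conjugation-symmetric function over the unit circle is its integral
against
\begin{equation}
d\omega=\frac2\pi\,d\psi,\qquad\text{and}\qquad
\frac{ds}{s}=\pi\tan\psi\,d\omega .
\end{equation}
Let the bins $I_1,\dots,I_K$ cover $M\le m\le E$, and let $I_\infty$ be the
region $m>E$. Fix $r$ and $\chi$, and drop these labels. Since all omitted
contributions to the rate are non-negative, eqs.~\eqref{eq:xsec}
and~\eqref{eq:unit} imply
\begin{equation}
\sum_a\int_{I_i}W_a|G_a|^2d\omega\le B_i,\qquad
\eta\sum_a|G_a|^2\le1\ \text{ on } I_\infty,\qquad
W_a=\frac{N_r\beta^3\Lum_a\tan\psi}{432}.
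\label{eq:constraints}
\end{equation}
The $\Lum_a$ are positive and continuous on $[M,E]$. We call $(G_a)$
\emph{admissible} if it satisfies eq.~\eqref{eq:constraints}, is real for real
$z$, and lies in the Hardy space $H^1$ of the disc. This space contains all
bounded analytic functions.

We use two standard facts~\cite{duren}. First, a non-negative function on the
circle with integrable logarithm is the boundary modulus of the zero-free
\emph{outer} function
\begin{equation}
\phi(z)=\exp\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,
\frac{e^{i\vartheta}+z}{e^{i\vartheta}-z}\,\ln|\phi(e^{i\vartheta})| ,
\label{eq:outer}
\end{equation}
and $|\phi(z)|$ is at most the supremum of that modulus. Second, by Smirnov's
theorem, a function in $H^1$, or a polynomial divided by an outer function, lies
in $H^p$ whenever its boundary values lie in $L^p$.

For each $\rho\in[-1,1]$, let
$\omega_i(\rho)=\int_{I_i}(1+\rho\cos2\psi)\,d\omega$. These weights are
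positive and, with $i=\infty$ included, sum to one. Define outer functions by
\begin{equation}
|\phi_a|^2=
\begin{cases}
\omega_i(\rho)\,W_a/B_i&\text{on } I_i,\quad i=1,\dots,K,\\
(1+\rho\cos2\psi)\,\eta&\text{on } I_\infty .
\end{cases}
\label{eq:phi}
\end{equation}
They are bounded, and real for real $z$. Expanding eq.~\eqref{eq:outer} gives
$\phi_a=(1+\delta_az+\ldots)/X_a$, with
\begin{equation}
\ln X_a^2=-\int\ln|\phi_a|^2\,d\omega,\qquad
\delta_a=\int\cos2\psi\,\ln|\phi_a|^2\,d\omega .
\label{eq:Xd}
\end{equation}
Our central result is the following.

\begin{quote}\itshape
Every admissible set of amplitudes satisfies
\begin{equation}
\sum_a\frac{g_a^2+\left(4M^2c_a+\delta_a(\rho)\,g_a\right)^2}{X_a(\rho)^2}\le1
\qquad\text{for all }\rho\in[-1,1].
\label{eq:main}
\end{equation}
Conversely, fix real $g_a$ with $\sum_ag_a^2/X_a(\rho)^2<1$ for all $\rho$. Then
every real vector $(c_a)$ obeying eq.~\eqref{eq:main} is attained by an
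admissible set of amplitudes.
\end{quote}

To prove the first part, combine eqs.~\eqref{eq:constraints} and~\eqref{eq:phi}:
\begin{equation}
\sum_a\int|\phi_aG_a|^2d\omega\le\sum_{i=1}^K\omega_i(\rho)+\omega_\infty(\rho)=1.
\label{eq:norm}
\end{equation}
Each $\phi_aG_a$ is in $H^1$ and has square-integrable boundary values, so it is
in $H^2$. By Parseval's identity, the left side of eq.~\eqref{eq:norm} is the
sum of the squares of all the Taylor coefficients. As $s=4M^2z+\ldots$, the
first two of these are
\begin{equation}
v_{0a}=g_a/X_a,\qquad v_{1a}=(4M^2c_a+\delta_ag_a)/X_a .
\label{eq:v}
\end{equation}
Discarding the others gives eq.~\eqref{eq:main}. The higher terms of $G$ enter
only the discarded coefficients, so this step marginalises over all of them.

For the converse, note that eq.~\eqref{eq:main} at fixed $\rho$ defines an
ellipsoid $\mathcal E_\rho$ in the space of the $c_a$. Choose a direction
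$e\ne0$. The unique maximum of $e\cdot c$ on $\mathcal E_\rho$ occurs at
\begin{equation}
v_{1a}=\sqrt{1-|v_0|^2}\;\frac{e_aX_a}{\left(\sum_be_b^2X_b^2\right)^{1/2}} .
\end{equation}
By dominated convergence, $X_a$ is continuous in $\rho$ on $[-1,1]$. Also
$|2v_0\cdot v_1|\le|v_0|^2+|v_1|^2=1$. Thus $\rho\mapsto2v_0\cdot v_1$ maps
$[-1,1]$ continuously into itself, and has a fixed point. At that value of
$\rho$, set
\begin{equation}
G_a(z)=\frac{v_{0a}+v_{1a}z}{\phi_a(z)} .
\end{equation}
On the circle $\sum_a|\phi_aG_a|^2=1+\rho\cos2\psi$, so every constraint in
eq.~\eqref{eq:constraints} holds with equality. The boundary values are bounded
apart from an integrable $\psi^{-1/2}$ singularity, so $G_a\in H^1$. These
amplitudes are therefore admissible, and they have the required $g_a$.

By the first part, their slope vector lies in
$\mathcal P=\bigcap_\rho\mathcal E_\rho$. It is then the unique maximum of
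$e\cdot c$ on $\mathcal P$. Every boundary point of the compact convex set
$\mathcal P$ maximises some $e\cdot c$, so every boundary point is attained.
Convex combinations of admissible amplitudes are admissible, so all of
$\mathcal P$ is attained. This completes the proof.

No stronger bound can therefore be deduced from eq.~\eqref{eq:constraints} in
this class of functions. We do not claim that the extremal amplitudes arise in a
field theory.

For a single amplitude, the Cauchy--Schwarz inequality applied to
$4M^2c=X(v_1-\delta v_0)$ eliminates $g$ as well:
\begin{equation}
|c|\le\frac{X\sqrt{1+\delta^2}}{4M^2}.
\label{eq:single}
\end{equation}
This form is also marginalised over dipole operators and vertex corrections,
which shift $g$.

\subsection{Absorptive parts below the gap}
\label{sec:loops}

Rescattering of light particles, which gives resonances their widths, adds a cut
along $0\le z<1$. Let a single amplitude $G$ be bounded and analytic in the slit
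disc, with $G=g+cs+o(s)$, and suppose that
\begin{equation}
|\mathrm{Im}\,G(s)|\le\epsilon\,|c|\,s^2/M^2\qquad\text{for }0<s<M^2 .
\end{equation}
Cauchy's theorem for $\phi G$ now gives
\begin{equation}
v_j=h_j+\frac1\pi\int_0^1\frac{dx}{x^{j+1}}\,\phi(x)\,\mathrm{Im}\,G(x+i0),
\qquad j=0,1,
\end{equation}
where the $h_j$ are the Fourier coefficients of $\phi G$ on the circle.
Equation~\eqref{eq:norm} and Bessel's inequality give $h_0^2+h_1^2\le1$. In the
combination $v_1-\delta v_0$ the kernel is $(1-\delta x)/x^2$, whose modulus is
at most $1/x^2$ when $0\le\delta\le2$. Using $s^2=16M^4x^2/(1+x)^4$ and
$\int_0^1(1+x)^{-4}dx=7/24$, we obtain
\begin{equation}
|c|\left(1-\frac{7\epsilon}{6\pi}\,X\sup|\phi|\right)
\le\frac{X\sqrt{1+\delta^2}}{4M^2}.
\label{eq:eps}
\end{equation}
Every entry of Table~\ref{tab:results} has $0\le\delta<1$ and $X\sup|\phi|<2$.
For $\epsilon<1$ each limit thus weakens by at most a factor
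$1/(1-0.75\,\epsilon)$. We quote results for $\epsilon=0$.

\section{Results}
\label{sec:results}

Our limits follow by direct arithmetic from the formulae below, with no
simulation or numerical fit. We set $\rho=0$, which is valid but not optimal,
and round the limits upwards.

Each Wilson coefficient is the slope of a linear combination $G$ of the
amplitudes. This combination obeys eq.~\eqref{eq:constraints} for a single
component, with $\Lum_a\to f\Lum$ and $\eta\to n\eta$. By
eqs.~\eqref{eq:slopes} and~\eqref{eq:floor},
\begin{equation}
(f,n)=(1,4)\ \text{for } C_{tq},\qquad
(\tfrac12,2)\ \text{for } C_{tu},C_{Qu},\qquad
(\tfrac14,2)\ \text{for } C_{td},C_{Qd}.
\end{equation}
For $C^{1,r}_{Qq}$ and $C^{3,r}_{Qq}$ we take $G=(G_{u_L}\pm G_{d_L})/2$. The
Cauchy--Schwarz inequality gives
$\frac12|G_{u_L}|^2+\frac14|G_{d_L}|^2\ge\frac23|G|^2$ and
$2|G_{u_L}|^2+2|G_{d_L}|^2\ge4|G|^2$, so that $(f,n)=(\frac23,4)$.

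\subsection{Colour-octet operators}

Lowering the weights in eq.~\eqref{eq:constraints} preserves the inequalities.
We may therefore use $W=w_0\sin\psi\cos^4\psi$ with $w_0=f\Lum_0/216$, and the
constant weight $\eta_0=0.97\,n/(24\pi)^2$ above $E=2.5\tev$. Let
$\cos\Psi=M/E$, let $\nu_i$ be the change in $\sin(2\psi)/\pi$ across bin $i$,
and put $\nu=\sum_i\nu_i$. Equation~\eqref{eq:Xd} becomes
\begin{equation}
\begin{split}
\ln X^2&=\sum_i\omega_i\ln\frac{B_i}{\omega_iw_0}-\omega_\infty\ln\eta_0-J_0,\\
\delta&=-\sum_i\nu_i\ln\frac{B_i}{\omega_iw_0}-\nu\ln\eta_0+J_1 .
\end{split}
\label{eq:num}
\end{equation}
Here $J_0$ and $J_1$ are the integrals of $\ln(\sin\psi\cos^4\psi)$ over
$[0,\Psi]$ against $d\omega$ and $\cos2\psi\,d\omega$:
\begin{equation}
\begin{split}
J_0&=\frac2\pi\left[F(\Psi)-4F\!\left(\frac\pi2-\Psi\right)\right]-4\ln2,\\
J_1&=\frac1\pi\left[3\Psi+\sin2\Psi
\left(\ln(\sin\Psi\cos^4\Psi)-\frac52\right)\right],
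\end{split}
\end{equation}
with $F(x)=\int_0^x\ln\sin\psi\,d\psi=x\ln x-x-x^3/18-x^5/900-\ldots$\,.
For $(f,n)=(1,4)$ the values are
\begin{center}\small
\begin{tabular}{cccccccc}
\toprule
$M$ (TeV)& $\omega_i$& $\omega_\infty$& $\nu_i$& $J_0$& $J_1$& $X$& $\delta$\\
\midrule
1& $0.373,\,0.163,\,0.203$& 0.262& $0.293,\,0.023,\,-0.083$&
$-1.470$& $-0.352$& 19.5& 0.416\\
1.5& 0.590& 0.410& 0.306& $-1.037$& $-0.571$& 21.0& 0.587\\
\bottomrule
\end{tabular}
\end{center}
Equation~\eqref{eq:single} then gives $|C^8_{tq}|\le5.28\tev^{-2}$ and
$2.71\tev^{-2}$ respectively. The other octet limits in
Table~\ref{tab:results} follow from
\begin{equation}
X\to X\,f^{-(1-\omega_\infty)/2}\,(n/4)^{-\omega_\infty/2},\qquad
\delta\to\delta+\nu\ln(4f/n).
\label{eq:scale}
\end{equation}
This also shows how weakly they depend on eq.~\eqref{eq:floor}. At $M=1.5\tev$,
halving a luminosity raises $X$ by 23\%.

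\subsection{Colour-singlet operators}

If we use no bins, we may take $|\phi|^2=n\beta_M^3/U_r^2$ on the whole circle,
where $\beta_M$ is the value of $\beta$ at $s=M^2$. Then $\delta=0$, and
\begin{equation}
|C^{\rm singlet}|\le\frac{\pi}{\sqrt{n\beta_M^3}\,M^2},\qquad
|C^{\rm octet}|\le\frac{6\pi}{\sqrt{n\beta_M^3}\,M^2}.
\label{eq:nodata}
\end{equation}
These bounds are four times stronger than those found by imposing
eq.~\eqref{eq:unit} on the truncated amplitude $cs$ at $s=M^2$. For singlets the
data of Table~\ref{tab:data} add essentially nothing, so we quote
eq.~\eqref{eq:nodata}. We also use it for octets when $M$ lies above the last
bin.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\toprule
& \multicolumn{3}{c}{All-orders limit on $|C|$}& Linear fit~\cite{cornet},\\
Coefficient& $M=1\tev$& $M=1.5\tev$& $M=4\tev$& marginalised\\
\midrule
$C^8_{tq}$& 5.3& 2.8& 0.60& $[-5.2,\,4.2]$\\
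$C^{1,8}_{Qq}$& 6.0& 3.0& 0.60& $[-7.6,\,5.7]$\\
$C^{3,8}_{Qq}$& 6.0& 3.0& 0.60& $[-14.9,\,4.6]$\\
$C^8_{tu}$& 7.5& 3.9& 0.84& $[-6.1,\,18.9]$\\
$C^8_{Qu}$& 7.5& 3.9& 0.84& $[-7.6,\,5.2]$\\
$C^8_{td}$& 9.2& 4.4& 0.84& $[-13.3,\,5.3]$\\
$C^8_{Qd}$& 9.2& 4.4& 0.84& $[-5.1,\,13.5]$\\
\midrule
$C^1_{tq}$& 1.8& 0.73& 0.10& $[-10.6,\,4.6]$\\
$C^{1,1}_{Qq}$& 1.8& 0.73& 0.10& $[-6.3,\,6.6]$\\
$C^{3,1}_{Qq}$& 1.8& 0.73& 0.10& $[-0.38,\,0.58]$\\
$C^1_{tu}$& 2.5& 1.1& 0.14& $[-13.7,\,7.2]$\\
$C^1_{Qu}$& 2.5& 1.1& 0.14& $[-8.8,\,12.7]$\\
$C^1_{td}$& 2.5& 1.1& 0.14& $[-8.5,\,22.8]$\\
$C^1_{Qd}$& 2.5& 1.1& 0.14& $[-8.4,\,14.2]$\\
\bottomrule
\end{tabular}
\caption{Limits in $\mathrm{TeV}^{-2}$ under the assumptions of
Section~\ref{sec:ops}, marginalised over all other operators. The octet entries
for $M=1$ and $1.5\tev$ use data and hold at 95\% confidence. Our other entries
follow from eq.~\eqref{eq:nodata}. The last column gives 95\% probability
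intervals.}
\label{tab:results}
\end{table}

\subsection{Comparison with truncated fits}

Two of the combinations fitted in Ref.~\cite{topfitter} translate directly into
our basis: $C_u^2=C^8_{tq}+C^8_{Qu}$ and $C_d^2=C^8_{tq}+C^8_{Qd}$. With
$v=246$~GeV, their marginalised intervals there are $(-7.0,4.5)$ and
$(-8.4,8.8)\tev^{-2}$. For these sums, eq.~\eqref{eq:xsec} and the
Cauchy--Schwarz inequality give $f=\frac13$ and $\frac15$, while the triangle
inequality gives $n=(1/2+1/\sqrt2)^{-2}$. Here $g=2g_s^2\simeq2.2$ up to a
dipole correction, and we allow $|g|\le3$. Equation~\eqref{eq:main} implies
$4M^2|c|\le X+|\delta g|$, so at $M=1.5\tev$
\begin{equation}
|C_u^2|<5.0\tev^{-2},\qquad |C_d^2|<5.7\tev^{-2}.
\end{equation}
Both intervals are narrower than the original ones, and they remain valid when
resonances lie in the measured range.

Table~\ref{tab:results} compares our limits with Ref.~\cite{cornet}, the most
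recent tabulation of marginalised linear intervals known to us. At $M=1.5\tev$,
thirteen of our fourteen intervals lie strictly inside theirs. The widths shrink
by factors of 1.6 to 3.3 for octets and about 9 to 14 for singlets. The
exception is $C^{3,1}_{Qq}$, which that fit constrains through single top
production. The two sets of limits rest on different assumptions. The fit allows
flavoured mediators, but takes the linear approximation to hold in all of its
bins, which extend well beyond $1.5\tev$.

Our limits also improve on the single-flavour unitarity bounds of
Ref.~\cite{bresciani}, which likewise allow flavoured mediators. These are
$s|C^8_{tq}|\le3\pi(1+1/\sqrt2)$ and $s|C^1_{tq}|\le2\sqrt2\pi$. At
$\sqrt s=1.5\tev$ they give $7.2$ and $3.9\tev^{-2}$, against our $2.8$ and
$0.73\tev^{-2}$.

We do not surpass quadratic fits numerically at these values of $M$. For
example, Ref.~\cite{smefit2} finds $C^8_{tq}\in[-0.69,0.19]\tev^{-2}$ with all
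operators beyond dimension six set to zero. Our limit on $|C^8_{tq}|$ falls
below $0.69\tev^{-2}$ only for $M\gtrsim3.8\tev$.

\subsection{Contribution of individual bins}

Equation~\eqref{eq:num} shows that $X\propto\prod_iB_i^{\omega_i/2}$, where a
bin $[m_1,m_2]$ has weight
\begin{equation}
\omega_i=\frac2\pi\left(\arcsin\frac{M}{m_1}-\arcsin\frac{M}{m_2}\right).
\end{equation}
The limit is thus governed by a geometric mean, in which the bins just above $M$
count most. Every bin we have used would be removed by a cut $m<M$. Keeping them
improves the limit on $C^8_{tq}$, relative to eq.~\eqref{eq:nodata}, from $10.4$
to $5.3\tev^{-2}$ at $M=1\tev$, and from $4.4$ to $2.8\tev^{-2}$ at
$M=1.5\tev$. In the second case 41\% of the weight lies above the last bin,
where only unitarity acts. Upper limits on the spectrum out to $5\tev$ would
reduce this share to 19\%.

\section{Constraining UV models}
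\label{sec:uv}

Consider any number of colour-octet vectors, such as axigluons or Kaluza--Klein
gluons. Let them have masses $m_j$, and couplings $g_{q,j}$ and $g_{t,j}$ to the
light doublets and the right-handed top. At tree level each adds
$g_{q,j}g_{t,j}\,s/(s-m_j^2)$ to $G$. If the spectrum lies above $1.5\tev$, we
find
\begin{equation}
\Bigg|\sum_j\frac{g_{q,j}\,g_{t,j}}{m_j^2}\Bigg|
<\frac{2.8\tev^{-2}}{1-0.75\,\epsilon}.
\end{equation}
The states may overlap, interfere, decay to other particles or merge into a
continuum. Their line shapes enter only through $\epsilon$. For one
Breit--Wigner resonance with a running width,
$\epsilon\simeq(\Gamma_1/m_1)\,y/(1-y)^2$, where $y=M^2/m_1^2$. A state at
$2.2\tev$ with a 10\% width lies inside the measured bin. It has
$\epsilon\simeq0.16$, which weakens the limit by at most about 14\%.

A dedicated search is far more sensitive to a single narrow state. In
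particular, a minimal axigluon above $1.5\tev$ has
$|C|=g_s^2/m_1^2<0.5\tev^{-2}$, and is not excluded by our bound.

\section{Conclusion}
\label{sec:conc}

We have obtained limits on the four-quark operators of top pair production that
hold to all orders in the operator expansion. Equation~\eqref{eq:main} gives the
exact region allowed by a mass gap, binned upper limits on the cross-section,
and unitarity above the last bin. It needs no prior on higher operators and no
SM prediction for gluon fusion. For $M=1.5\tev$, thirteen of the fourteen limits
in Table~\ref{tab:results} improve on the marginalised intervals of a recent
linear global fit.

The result has definite limits. It is of leading order in the SM gauge
couplings, and it does not cover flavoured mediators in crossed channels. It
does not improve the bounds on two-fermion or purely gluonic operators. For $M$
within reach of the data, it is numerically weaker than quadratic fits. The
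octet limits can be sharpened within the same formula, by extending the spectrum
to higher mass and by subtracting a lower limit on gluon fusion from the $B_i$.

\end{document}
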